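\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Chaos from decorrelation: a lower bound on the Lyapunov exponents of a reversing wind in turbulent convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that exponential decay of finitely many correlation functions of the telegraph approximation of a mean wind forces a positive Lyapunov exponent. This holds for deterministic dynamics on any attractor of finite dimension $D$, in particular for regular Boussinesq convection at any Rayleigh number. Correlations up to order $2D+2$ suffice, while order $(D-1)/4$ may not. If all orders decay with correlation time $\tau_0$, the positive Lyapunov exponents add up to at least $1/\tau_0$, whatever the dimension. For smooth flows on manifolds the same bound holds for the Kolmogorov-Sinai entropy of the reversals themselves.
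\end{abstract}

\maketitle

{\it Introduction}. The large-scale circulation in a turbulent convection cell changes direction at irregular times \cite{sbn},\cite{agl}. These reversals have been described by deterministic models \cite{fon} and by stochastic ones \cite{ba}, most recently by a stochastic Lorenz system \cite{bw}. Bershadskii \cite{ber} analyzed a wind record at $Ra\sim10^{11}$. He found that the autocorrelation functions of the velocity $v$ and of its telegraph approximation $u={\rm sign}\,v$ decay exponentially, with $\tau_0\simeq600$s. A separate numerical estimate gave $\lambda_{max}\simeq0.0023s^{-1}$. He took this as evidence of chaos, and pointed out that a theory connecting the two numbers was missing.

The connections known today concern special systems or entire spaces of observables. Decay rates have been bounded by Lyapunov exponents for some classes of maps \cite{ce},\cite{sbj}, and by entropy or pressure for expanding semiflows and Anosov flows \cite{naud},\cite{jz}. The closest general result is due to Dolgopyat, Kanigowski and Rodriguez Hertz \cite{dkr}: exponential mixing of {\it all} smooth observables of a diffeomorphism implies a positive exponent. It implies positive entropy when the invariant measure is smooth \cite{dkr} or of Sinai-Ruelle-Bowen (SRB) type \cite{mal}. Whether this holds for other measures was asked in Ref. \cite{dkr}.

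Here we obtain an explicit bound from the sign of {\it one} signal, with no hyperbolicity or SRB assumption. The mechanism needs continuous time. Exponential decay makes distant reversal times nearly independent even at an exponentially fine resolution. A finite-dimensional system can produce that many different histories only if its trajectories diverge exponentially. For maps there is no such bound, since the binary digits generated by the doubling map are exactly independent.\\

{\it Chaotic reversals}. Let $S_t$ be a continuous semiflow on a compact set $A$ in a separable Hilbert space, and let $A$ have upper box-counting dimension $D<\infty$. For $t>0$ the map $S_t$ is assumed to be $C^1$ near $A$, with compact derivative. Let $\mu$ be any ergodic invariant probability measure on $A$, with averages $\langle\cdot\rangle$. Let $\Lambda$ be the sum of its positive Lyapunov exponents \cite{rue2}. We choose the time unit so that $S_1$ is ergodic; only countably many choices fail.

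This setting includes smooth flows on compact manifolds. It also includes the Boussinesq equations in a smooth container or a periodic layer, on any compact invariant set of strong solutions. In two dimensions the global attractor is such a set at every $Ra$ \cite{tem}.

The wind and its telegraph approximation are
$$
v(t)=V(S_tx),\qquad u(t)={\rm sign}\,v(t). \eqno{(1)}
$$
We always assume the following about the probe $V$.

(i) $|V(S_sx)-V(S_{s'}y)|\le L(|x-y|+|s-s'|)$ for $x,y\in A$ and $s,s'\in[0,1]$.

(ii) Both signs have positive probability, and $\mu(|V|\le\eta)\le C\eta$ for all $\eta>0$.

(iii) The number $Z$ of zeros of $v$ in $[0,1]$ has finite moments of all orders.

Condition (iii) follows from (ii) when every time derivative of $v$ is bounded, as it is for a locally averaged Boussinesq velocity. Indeed, $p$ zeros in an interval of length $1/n$ force $|v|\le C_pn^{-p}$ at its left end, so $\mu(Z>pn)\le C_p'n^{1-p}$ for every $p$.

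Let $\kappa(t_1,\dots,t_n)$ be the connected correlation function (cumulant) of $u(t_1),\dots,u(t_n)$. We say that $u$ {\it decays up to order $N$ with time $\tau_0$} if there is a constant $K_N$ such that
$$
|\kappa(t_1,\dots,t_n)|\le K_N\,e^{-(t_n-t_1)/\tau_0} \eqno{(2)}
$$
for all $n\le N$ and $t_1\le\dots\le t_n$.

{\bf Theorem 1.} {\it Let $q,r\ge2$ be integers with $q>D$. If $u$ decays up to order $N=2(q+r-2)$ with time $\tau_0$, then}
$$
\Lambda\tau_0\ \ge\ \Big(1-\frac1r\Big)\frac{q-D}{q-1}. \eqno{(3)}
$$

Taking $r=2$ shows that order $2\lfloor D\rfloor+2$ already gives $\lambda_{max}>0$. Taking $r=q$ gives $\Lambda\tau_0\ge1-D/q$. Hence, if Eq. (2) holds for every $N$, with arbitrary constants $K_N$, then
$$
\Lambda\ \ge\ 1/\tau_0. \eqno{(4)}
$$

Some of the exponents in $\Lambda$ could belong to motions that never affect the wind. The next theorem shows that the reversals are themselves chaotic. Let $h$ be the Kolmogorov-Sinai entropy of the flow, and $h_u\le h$ that of the factor generated by the signal $u(t)$, $-\infty<t<\infty$.

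{\bf Theorem 2.} {\it For a $C^2$ flow on a closed manifold of dimension $d$, Theorem 1 holds with $\Lambda$ replaced by $h_u$ and $D$ by $d$. In particular, decay of all orders gives $h_u\ge1/\tau_0$.}

For $d=3$, apply Ruelle's inequality \cite{rue1} in both time directions. It shows that exactly one exponent is positive and that $\lambda_{max}\ge h_u$. Thus order $8$ gives $\lambda_{max}\tau_0\ge1/6$, and all orders give
$$
\lambda_{max}\tau_0\ \ge\ 1. \eqno{(5)}
$$

The method also answers the entropy question of Ref. \cite{dkr} for smooth flows.

{\bf Theorem 3.} {\it Let a $C^\infty$ flow on a closed manifold preserve a non-atomic probability measure. Suppose that for some $C$, $m$ and $\gamma>0$
$$
|\langle f\cdot g\circ S_t\rangle-\langle f\rangle\langle g\rangle|\le Ce^{-\gamma t}\|f\|_{C^m}\|g\|_{C^m}
$$
for all smooth $f,g$ and $t\ge0$. Then $h>0$.}\\

{\it Telegraph correlations}. We shall also use the ordered, or Boolean, cumulants \cite{ter}
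$$
b(X_1,\dots,X_k)=\sum(-1)^{j-1}\langle B_1\rangle\cdots\langle B_j\rangle. \eqno{(6)}
$$
The sum runs over all ways of cutting the product $X_1\cdots X_k$ into consecutive blocks $B_1,\dots,B_j$. Cumulants of both kinds vanish identically if the moments factorize across a gap between neighboring variables.

{\bf Lemma 1.} {\it Let $Q$ be a fixed polynomial in the moments of subsets of $u(t_1),\dots,u(t_n)$, $n\le N$. Mark some gaps between consecutive times, of total length $g$. Suppose that $Q$ vanishes identically when the moments factorize across any one marked gap. Then Eq. (2) implies $|Q|\le Ce^{-g/\tau_0}$. The same is true if Eq. (2) is assumed for ordered cumulants instead.}

{\it Proof}. Write $Q$ as a polynomial in the cumulants of the subsets, treated as independent variables. Set to zero all cumulants that straddle a marked gap. The moments then factorize there, and $Q$ vanishes. So every monomial of $Q$ has a factor straddling that gap. The time spans of its factors therefore cover all marked gaps, and we apply Eq. (2) to each factor. $\Box$

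Take time windows $[n_j,n_j+1]$ with integer $n_j$. Let $1/\varepsilon$ be an integer, and let $s_j$ run over the grid $\{0,\varepsilon,\dots,1-\varepsilon\}$. Reversals are detected by
$$
Y_j=\frac{1-u(n_j+s_j)\,u(n_j+s_j+\varepsilon)}{2\varepsilon}\ \ge0. \eqno{(7)}
$$
Their joint density at resolution $\varepsilon$ is
$$
\rho_k(s_1,\dots,s_k)=\langle Y_1\cdots Y_k\rangle. \eqno{(8)}
$$
We regard the $s_j$ as independent random variables, uniform on the grid, with expectation ${\bf E}$. Almost surely ${\bf E}Y_j$ is at most the number $Z_j$ of zeros in the $j$-th window. By H\"older's inequality,
$$
{\bf E}\rho_k\le\langle Z^k\rangle<\infty. \eqno{(9)}
$$

The density $\rho_1=f(\varepsilon)/\varepsilon$, where $f(\tau)=\mu(u(0)\ne u(\tau))$, does not depend on $s_1$. The function $f$ is subadditive. By (ii) and the decay of the autocorrelation, $f(\tau)\ge c>0$ for all $\tau$ beyond some $\tau_1$. Consequently
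$$
\rho_1\ge c/(\tau_1+1)>0 \eqno{(10)}
$$
uniformly in $\varepsilon$.

Now let the windows be equally spaced, $n_j=(j-1)t$. The quantity $\varepsilon^kb(Y_1,\dots,Y_k)$ is a fixed polynomial in the moments of $2k$ values of $u$. It vanishes under factorization across any of the $k-1$ gaps between windows. For $2k\le N$, Lemma 1 gives
$$
|b(Y_1,\dots,Y_k)|\le C\varepsilon^{-k}e^{-(k-1)t/\tau_0}. \eqno{(11)}
$$
\\

{\it Stochastic-chaotic balance}. Equation (11) expresses the randomness of the signal. We compare it with the number of histories that the dynamics can supply. Call a set an {\it $(\varepsilon,T)$-class} if any two of its points satisfy $|S_nx-S_ny|\le\varepsilon$ for $n=0,\dots,T$. The next lemma adapts the covering argument behind Ruelle's inequality and the attractor dimension estimates \cite{rue1},\cite{tem}.

{\bf Lemma 2.} {\it Given $\delta,\eta>0$, there is a $C$ with the following property. For all small $\varepsilon$ and all integers $T\ge1$, some set of measure at least $1-\delta$ splits into at most $C\varepsilon^{-D-\eta}e^{(\Lambda+\eta)T}$ such classes.}

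{\it Proof}. Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $DS_m(x)$, and put $J_m(x)=\prod_i\max(1,\sigma_i)$. This is the largest norm of an exterior power of $DS_m(x)$. By the subadditive ergodic theorem, $m^{-1}\ln J_m\to\Lambda$ in $L^1(\mu)$.

The singular values of $DS_1$ tend to zero uniformly on $A$, by compactness. So for some $l$ its $l$-th exterior power has norm at most $16^{-l}$ on $A$. By submultiplicativity, $\sigma_l\le1/16$ for every $m\ge1$. Cut the first $l$ axes of the image of the unit ball under $DS_m(x)$ into pieces of length at most $1/(8\sqrt l)$. This covers the image by at most $cJ_m(x)$ balls of radius $1/8$, where $c=(17\sqrt l)^l$.

Fix $m$ with $\ln(2c)\le\eta m/2$ and $\langle|m^{-1}\ln J_m-\Lambda|\rangle\le\delta\eta/2$. Put $n=\lceil T/m\rceil$. By Markov's inequality, on a set of measure at least $1-\delta$,
$$
\prod_{i=0}^{n-1}2cJ_m(S_{im}x)\le e^{(\Lambda+\eta)nm}. \eqno{(12)}
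$$
For small $\varepsilon'$, split this set into at most $\varepsilon'^{-D-\eta}$ pieces of diameter at most $\varepsilon'$.

We refine the pieces $n$ times. Suppose that $S_{im}E$ has diameter at most $\varepsilon'$. Linearize $S_m$ at a point of $S_{im}E$ where $J_m$ is within a factor $2$ of its infimum over that set. If $\varepsilon'$ is small, the error is at most $\varepsilon'/8$, uniformly on $A$. Thus $E$ splits into at most $2c\inf_{x\in E}J_m(S_{im}x)$ parts whose images under $S_{(i+1)m}$ have diameter at most $\varepsilon'$.

A tree has no more leaves than the largest product of branching numbers along a path, and these products are bounded by Eq. (12). To control the intermediate times, take $\varepsilon'=\varepsilon L_1^{-m}$, where $L_1\ge1$ is a Lipschitz constant of $S_1$ on $A$. $\Box$

{\bf Lemma 3.} {\it Fix $a>0$ and integers $p\ge1$, $k\ge q$. Let $t\to\infty$ through the integers, let $\varepsilon=1/\lceil e^{at}\rceil$, and let $0\le n_1,\dots,n_q\le T=pt$. Suppose that $(q-D)a>p\Lambda$ or, in the setting of Theorem 2, that $(q-d)a>ph_u$. Then $\rho_k\to0$ in probability.}

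{\it Proof}. Say that $x$ {\it realizes} the grid vector $(s_1,\dots,s_q)$ if $Y_1\cdots Y_q\ne0$ at $x$. It suffices to find, for each $\delta$ and all large $t$, a set $G$ with $\mu(G)\ge1-8\delta$ whose points together realize a vanishing fraction of the grid vectors. Indeed, the other vectors contribute to ${\bf E}\rho_k$ at most
$$
\langle1_{G^c}Z_1\cdots Z_k\rangle\le(8\delta\langle Z^{2k}\rangle)^{1/2}.
$$

By (ii), the mean number of grid points in a window at which $|v|\le2L\varepsilon$ is at most $2CL$. Discard a set of measure at most $\delta$, so that this number is at most $B=2qCL/\delta$ in each of the $q$ windows. If $Y_j\ne0$ at a point of an $(\varepsilon,T)$-class, then (i) gives $|v(n_j+s_j)|\le2L\varepsilon$ throughout the class. So each remaining class realizes at most $B^q$ vectors.

By Lemma 2, the realized fraction is at most
$$
CB^q\varepsilon^{\,q-D-\eta}e^{(\Lambda+\eta)T}. \eqno{(13)}
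$$
Under the first hypothesis this tends to zero if $\eta$ is small.

For the second hypothesis we use a theorem of Dong and Qiao (Theorem 1.1 of Ref. \cite{dq}, refining Ref. \cite{borh}). Let $B_n(x,\varrho)$ be the set of points that stay within $\varrho$ of the orbit of $x$ at the times $0,\dots,n-1$. Their theorem implies that, for every $c>0$ and almost every $x$,
$$
\limsup_{n\to\infty}-\frac1n\ln\mu\big(B_n(x,e^{-cn})\big)\le h+cd. \eqno{(14)}
$$
Take $n=T+1$ and $c=a/p+\eta$. Among the points whose balls have measure at least $e^{-(h+cd+\eta)n}$, choose a maximal family with disjoint balls. For large $t$, the balls of twice the radius split a set of measure at least $1-\delta$ into at most $C\varepsilon^{-d}e^{(h+(d+1)\eta)T}$ classes.

We now remove the part of $h$ that the signal does not see. Let $\mu_x$ be the conditional measures given the whole signal $u$. By the Abramov-Rokhlin formula \cite{dow}, there is a finite partition $P$ with null boundaries whose conditional entropy rate exceeds $h-h_u-\eta$. For large $t$ we discard two more sets, each of measure at most $\delta$, to ensure two properties.

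First, the $P$-itinerary of length $T$ of every remaining point $x$ has $\mu_x$-measure at most $e^{-(h-h_u-2\eta)T}$. This is the conditional Shannon-McMillan-Breiman theorem \cite{dow}. Second, every remaining point visits a fixed, sufficiently small neighborhood of the boundaries of $P$ at most $\eta T/\ln|P|$ times. This is the ergodic theorem. Itineraries in the class of such a point can differ only at those times, so a class contains at most $e^{\eta T}$ of them.

Let $G_0$ be the remaining set, so that $\mu(G_0)\ge1-4\delta$. For almost every $x$, each class $E\subset G_0$ has
$$
\mu_x(E)\le e^{-(h-h_u-3\eta)T}.
$$
Let $G$ be the set where $\mu_x(G_0)\ge1/2$, with a null set removed. Then $\mu(G)\ge1-8\delta$. A vector realized by $x\in G$ is realized by $\mu_x$-almost every point, hence by at least $\frac12e^{(h-h_u-3\eta)T}$ different classes. Dividing by this multiplicity, the fraction of vectors realized by $G$ is at most
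$$
2CB^q\varepsilon^{\,q-d}e^{(h_u+(d+4)\eta)T}.
$$
This again tends to zero if $\eta$ is small. $\Box$

{\it Proof of Theorems 1 and 2}. Suppose that Eq. (3), or its version with $h_u$ and $d$, fails. Then we can choose
$$
0<a<(1-1/r)/\tau_0
$$
so that Lemma 3 applies with $p=q-1$. Use $n=q+r-2$ windows starting at $n_j=(j-1)t$. For an interval $I\subset\{1,\dots,n\}$, let $\rho_I$ and $b_I$ be the moment and the ordered cumulant of the $Y_j$ with $j\in I$.

By stationarity, the law of $\rho_I$ depends only on the length of $I$. Variables belonging to disjoint intervals are independent, because they depend on different $s_j$. By Eq. (9) the whole family converges in distribution along a sequence $t\to\infty$. The limit retains both properties, and by Fatou's lemma it has finite means $\bar\rho_k$, where $k=|I|$. Equation (10) and Lemma 3 give
$$
\bar\rho_1>0,\qquad\bar\rho_k=0\quad(q\le k\le n). \eqno{(15)}
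$$

Each $b_I$ is a signed sum of products of $\rho$'s over disjoint intervals. By independence, its limit has the mean
$$
\bar b_k=\sum_{k_1+\dots+k_j=k}(-1)^{j-1}\bar\rho_{k_1}\cdots\bar\rho_{k_j}. \eqno{(16)}
$$
For $k\ge r$ we have $ak<(k-1)/\tau_0$, so Eq. (11) gives
$$
\bar b_k=0\quad(r\le k\le n). \eqno{(17)}
$$

Equation (16) says that $1-\sum\bar b_kz^k$ and $1+\sum\bar\rho_kz^k$ are reciprocal power series through the order $z^n$. With Eqs. (15) and (17) this becomes
$$
\Big(1-\sum_{k=1}^{r-1}\bar b_kz^k\Big)\Big(1+\sum_{k=1}^{q-1}\bar\rho_kz^k\Big)=1+O(z^{n+1}).
$$
The left side is a polynomial of degree at most $n$, so it equals $1$ exactly. Both factors are then constant, which contradicts $\bar\rho_1>0$. $\Box$

{\it Proof of Theorem 3}. Take a smooth function that is not almost surely constant. Its distribution function is differentiable almost everywhere. Subtracting a suitable constant therefore gives a probe $V$ satisfying (ii). Conditions (i) and (iii) follow from smoothness, and Eq. (10) follows from mixing.

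Put $q=d+1$, $a=1$ and $n_j=M^jt$, with a large integer $M$. Replace ${\rm sign}\,V$ by a fixed smooth function of $V/\varepsilon^{q+1}$ that agrees with it for $|V|\ge\varepsilon^{q+1}$. By (ii), this changes each $\rho_k$ with $k\le q$ by $O(\varepsilon)$.

After smoothing, $Y_1\cdots Y_{k-1}$ and $Y_k\circ S_{-n_k}$ have $C^m$ norms at most $e^{C'n_{k-1}}$, with $C'$ independent of $M$. If $\gamma M>2C'$, mixing gives $\rho_k=\rho_{k-1}\rho_1+o(1)$ uniformly on the grid, for $2\le k\le q$. Thus $\rho_q$ stays bounded away from zero. If $h$ were zero, Lemma 3 with $p=M^q$ would give $\rho_q\to0$ in probability. $\Box$\\

{\it Two model winds}. The first example shows that the order in Theorem 1 must grow linearly with the dimension. The second shows that the hypothesis leading to Eq. (4) can be satisfied.

{\bf Theorem 4.} {\it (a) For every $N$ there is a smooth ergodic flow of dimension $4N+1$, with all Lyapunov exponents zero, and a probe whose signal $u$ decays up to order $N$ with every $\tau_0>0$.}

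{\it (b) There is a hyperbolic attractor and a probe whose signal $u$ decays to all orders with one finite $\tau_0$.}

{\it Proof of (a)}. Start with a Poisson process of unit rate. Put $u(t)=1$ if it has no point in $[t-1,t]$, and $u(t)=-1$ otherwise. Groups of values separated by a gap longer than $1$ are independent, so Eq. (2) holds with every $\tau_0$.

Let $\alpha_n$ and $\beta_n$ be the positions of the first and last points in $[n,n+1)$, measured from $n$. If there are none, put $\alpha_n=1$ and $\beta_n=0$. For $0<s<1$,
$$
u(n+s)=1\iff\beta_{n-1}<s<\alpha_n. \eqno{(18)}
$$
These positions can be generated from independent uniform numbers $y_n,y_n'\in[0,1)$. Set $\alpha_n=\min(1,-\ln(1-y_n))$ and, if $\alpha_n<1$, set $\beta_n=\max(\alpha_n,1+\ln(1-y_n'))$. The values of $u$ at $N$ times involve at most $k=2N$ pairs $(y_n,y_n')$.

We now replace these numbers by polynomial sequences, a classical source of limited independence (cf. Ref. \cite{fla}):
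$$
y_n=\sum_{j=0}^{k-1}\binom nj x_j+\binom nk\sqrt2\pmod1. \eqno{(19)}
$$
Here $x$ is uniform on the $k$-torus. Define $y_n'$ in the same way, with $\sqrt3$ and an independent $x'$. For distinct integers $n_1,\dots,n_k$ the integer matrix $\binom{n_i}j$ is nonsingular. So any $k$ pairs $(y_n,y_n')$ are still independent and uniform, and all $N$-time distributions of $u$ are unchanged. They remain unchanged under a uniform random shift of time, since the Poisson model is stationary.

The number $y_n$ is the coordinate $x_0$ after $n$ steps of the map $x_j\mapsto x_j+x_{j+1}$ $(j<k-1)$, $x_{k-1}\mapsto x_{k-1}+\sqrt2$. The product of the two maps is ergodic \cite{fur} and has a unipotent derivative. Its suspension with unit roof has dimension $4N+1$ and zero exponents.

The boundary of the region in Eq. (18) lies in finitely many compact pieces of smooth hypersurfaces. Almost every orbit meets them a bounded number of times per unit time. The signed distance to this boundary is therefore a probe satisfying (i)-(iii). $\Box$

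{\it Proof of (b)}. Suspend a Smale-Williams solenoid over the map $y\mapsto\ell y\pmod1$, with roof $R(y)=3+\cos2\pi y$, and take the SRB measure. The integer $\ell$ will be large. Let $w(t)=1$ if the orbit returns to the base during $(t-1,t]$, and $w(t)=0$ otherwise. Put $u=2w-1$. The signed distance to the two switching sections satisfies (i)-(iii). We use the oscillatory cancellation of Refs. \cite{dol},\cite{tsu}, in a norm that tolerates sharp cutoffs in time.

The density of the base point $y$ and the time $s$ of a return evolves under the operator
$$
{\cal L}f(y,s)=\frac1\ell\sum_{\ell x=y}f(x,s-R(x)).
$$
Put ${\cal G}=\sum_{n\ge0}{\cal L}^n$, let $\Pi f$ be the constant $\frac13\iint f\,dy\,ds$, and let $\chi_j(s)$ be the indicator of $(t_j-1,t_j]$. Returns have intensity $\frac13dy\,ds$ and are at least $2$ apart. Hence $\langle w(t_1)\cdots w(t_k)\rangle=\Pi\chi_k{\cal G}\chi_{k-1}\cdots{\cal G}\chi_1$. Replacing a factor ${\cal G}$ by $\Pi$ cuts this moment in two, so the ordered cumulant is
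$$
\Pi\chi_k({\cal G}-\Pi)\chi_{k-1}\cdots({\cal G}-\Pi)\chi_1. \eqno{(20)}
$$

The Laplace transform in $s$ turns ${\cal L}$ into
$$
L_zg(y)=\frac1\ell\sum_{\ell x=y}e^{-zR(x)}g(x).
$$
Write $\|\cdot\|$ for the $L^2$ norm on the circle, and define
$$
\|g\|_{\omega,\vartheta}^2=\sum_{\xi\in\mathbb Z}\Big(1+\frac{\ell(2\pi\xi)^2}{1+\omega^2}\Big)^{\vartheta}|\hat g(\xi)|^2.
$$

Consider first large frequencies. With $x_j=x+j/\ell$,
$$
\|L_{i\omega}g\|^2=\frac1\ell\sum_{j=0}^{\ell-1}\int e^{i\omega[R(x)-R(x_j)]}g(x_j)\overline{g(x)}\,dx.
$$
The phase is stationary only where $x_j=x$ or $x_j=\frac12-x$. Insert a smooth cutoff in $(x,x_j)$ that equals $1$ near these two circles and is supported where one of the equalities holds to within $\delta$. The part inside the cutoff is at most $(4\delta+2/\ell)\|g\|^2$. Integration by parts bounds the rest by $C_\delta(\|g\|^2+\|g\|\|g'\|)/|\omega|$, with $C_\delta$ independent of $\ell$. Also,
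$$
\|(L_{i\omega}g)'\|\le(\|g'\|+2\pi|\omega|\|g\|)/\ell.
$$
For $|\omega|\ge1$ the operator norm therefore satisfies
$$
\|L_{i\omega}\|_{\omega,1}^2\le4\delta+\frac{2+8\pi^2}\ell+\frac{2C_\delta}{\sqrt\ell}+\frac{C_\delta}{|\omega|}.
$$
Choose $\delta$, then $\ell$, then $\omega_0$, so that this is at most $1/4$ for $|\omega|\ge\omega_0$. Interpolation with $\|L_{i\omega}\|_{\omega,0}\le1$ gives $\|L_{i\omega}\|_{\omega,1/4}\le2^{-1/4}$. Multiplication by $e^{-\sigma R}$ has norm $1+O(\sigma)$ uniformly in $\omega$. So for small real $\sigma$,
$$
\|L_{\sigma+i\omega}\|_{\omega,1/4}\le0.9\qquad(|\omega|\ge\omega_0). \eqno{(21)}
$$

Consider next bounded frequencies. On the Sobolev space $H^{1/4}$ the operator $L_0$ has essential norm at most $\ell^{-1/4}$, and multiplication by $e^{-i\omega R}$ has essential norm $1$. Thus $1-L_{i\omega}$ is invertible unless $L_{i\omega}g=g$ for some $g\ne0$. In that case equality of the $L^2$ norms forces $e^{-i\omega R(x)}g(x)=g(\ell x)$, and $|g|$ is constant by ergodicity. Then $g^j\in H^{1/4}$ is fixed by $L_{ij\omega}$ for every $j\ge1$. This contradicts Eq. (21) unless $\omega=0$.

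At $z=0$ the eigenvalue $1$ is simple and continues as $1-3z+O(z^2)$. Hence, for some $\gamma>0$, the only singularity of $(1-L_z)^{-1}$ in $|{\rm Re}\,z|\le\gamma$ is a simple pole at $0$, with residue $\frac13\int dy$.

Now define $\|f\|_*^2=\int\|\hat f(\cdot,\omega)\|_{\omega,1/4}^2\,d\omega$, where the hat denotes the Fourier transform in $s$. For smooth compactly supported $f$, move the Laplace inversion contour for ${\cal G}f$ from ${\rm Re}\,z=\gamma$ to ${\rm Re}\,z=-\gamma$. The pole contributes $\Pi f$. The resolvent is uniformly bounded on the new contour in the norms $\|\cdot\|_{\omega,1/4}$, so
$$
\|e^{\gamma s}({\cal G}-\Pi)f\|_*\le C\|e^{\gamma s}f\|_*. \eqno{(22)}
$$
By density this holds for all $f$ of finite norm with bounded support in $s$.

The norm $\|f\|_*$ is equivalent to the sum of the $L^2$ norm of $f$ and the $L^2_yH^{-1/4}_s$ norm of $|\partial_y|^{1/4}f$. The indicator of an interval is a bounded multiplier on $H^\sigma(\mathbb R)$ for $|\sigma|<1/2$ \cite{str}. Therefore multiplication by $e^{\pm\gamma s}\chi_j$ has norm at most $Ce^{\pm\gamma t_j}$, and Eq. (22) gives
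$$
\|\chi_{j+1}({\cal G}-\Pi)\chi_j\|_*\le Ce^{-\gamma(t_{j+1}-t_j)}.
$$
Since $\chi_j^2=\chi_j$, expression (20) is bounded by $C^ke^{-\gamma(t_k-t_1)}$. The argument of Lemma 1 transfers this bound to the ordinary cumulants of $w$, and hence of $u$. So Eq. (2) holds for every $N$ with $\tau_0=1/\gamma$. $\Box$\\

{\it Discussion}. Exponential decay and a positive Lyapunov exponent appear in Ref. \cite{ber} as two separate findings. Theorem 1 shows that the first, taken to a high enough order, implies the second. Of the suggested relation $\lambda_{max}\sim1/\tau_0$, the lower bound holds in the forms (4) and (5). A general upper bound is impossible, because one can add a fast chaotic subsystem that the probe does not sense. We do not know whether the constant $1$ in Eq. (4) is optimal.

The values reported in Ref. \cite{ber} give $\lambda_{max}\tau_0\simeq1.4$, which is compatible with Eq. (5) for a three-dimensional model of the wind. However, only the case $n=2$ of Eq. (2) was examined there, and by Theorem 4(a) this case alone does not imply chaos. The higher telegraph cumulants can be estimated from the same list of reversal times, although a finite record can only support an asymptotic bound.

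The theorems assume determinism and a finite dimension, so they do not apply to models driven by white noise \cite{ba},\cite{bw}. For three-dimensional convection they also assume regularity on the attractor. They do constrain every deterministic description of the wind within the setting above. If such a description reproduces Eq. (2) at all orders, its positive Lyapunov exponents must add up to at least $1/\tau_0$.

\end{document}
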